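# Missing-photon satellites and the $D$-wave bottom-strange mesons

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two peaks seen by LHCb near 6.1 GeV in $B^+K^-$ can be read as $BK$ decays, or as $B^*K$ decays with a lost photon, so their masses are ambiguous by 45 MeV. Coupled channel and potential models have assigned the narrow peak to a $B_s(1^3D_3)$ at 6064 MeV. We derive sharp inequalities showing that the $BK$ line of a heavy-quark spin doublet is accompanied by a $B^*K$ satellite about 45 MeV lower. For the doublet containing the $1^3D_3$, the satellite is at least 2.33 times as tall as the $BK$ spectrum at the mass of the $2^-$ partner. This holds for arbitrary wave functions and to all orders in the channel coupling. We also bound the satellite yield after photon smearing, and show that the bare doublet splitting is at most $9/14$ of the $P$-wave one for any concave potential. The LHCb fit contains no such satellite. If the narrow peak comes from this doublet, it is therefore the $B^*K$ line. A splitting of 0–10 MeV then gives $M(2^-)=6099$–$6109$ MeV and $M(3^-)=6109$–$6119$ MeV, and the second peak lies where the $3^-\to BK$ line must be.

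## I. Introduction

The known bottom-strange spectrum has grown steadily. Besides the $B_s$ and $B_s^*$, it contains the narrow $B_{s1}(5830)$ and $B_{s2}^*(5840)$ [1,2] and, since 2026, a state at 5699 MeV seen in $B_s\pi^0$ [3]. LHCb has found two further peaks in $B^+K^-$ [4]. The photon from $B^{*+}\to B^+\gamma$ was not reconstructed, so each peak has the two readings in Table I. We call a line *direct* if it comes from $BK$ and *displaced* if it comes from $B^*K$.

**Table I.** LHCb results [4]. Masses and widths are in MeV, with errors added in quadrature. $f_1$ is the share of the narrow peak in the $18900\pm2200$ signal events.

| Reading | Narrow peak: $M$, $\Gamma$ | Upper peak: $M$, $\Gamma$ | $f_1$ |
|---|---|---|---|
| direct | $6063.5\pm1.4$, $26\pm6$ | $6114\pm6$, $66\pm28$ | $0.47\pm0.19$ |
| displaced | $6108.8\pm1.3$, $22\pm6$ | $6158\pm6$, $72\pm31$ | $0.42\pm0.19$ |

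The usual approach is to compare these numbers with calculated masses and widths. Hao, Sultan and Wang [5] used a coupled channel model to assign $B_{sJ}(6064)$ to the $1^3D_3$ and $B_{sJ}(6158)$ to the $1^3D_1$. A screened potential gives the same assignment for the narrow peak [6]. Li, Ni and Zhong [7] favored the displaced line of a $2^-$ state, but kept the $1^3D_3$ near 6067 MeV and could not exclude it as the origin of the peak. Chen et al. [8] placed both peaks in the $1D$ doublets, and the review [9] lists the upper peak as a $1^3D_3$. A molecular interpretation has also been proposed [10], and a recent coupled channel study regards both the spins and the decay hypotheses as unresolved [11]. The $1^3D_3$ masses collected in Ref. [5] range from 6061 to 6297 MeV, so a comparison of masses cannot settle a 45 MeV ambiguity.

In this work we use the pattern of lines instead. Its ingredients are known. The spin weights are those of Isgur and Wise [12]. Falk and Peskin [13] derived the production weights, and described the two-peak pattern of the $(B_1,B_2^*)$ doublet using threshold form factors. What we add are optimal bounds on this pattern that hold for every form factor, together with a bound on the doublet splitting. They turn the choice between the two readings into a test that needs no calculated absolute mass or width.

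Section II derives the bounds, Section III applies them, and Section IV summarizes the results and their limits. All numbers follow by elementary arithmetic from published values. We have not refitted the data.

## II. Theoretical formalism

### A. Coupled channel framework

Consider a doublet with light angular momentum $j$ and total spins $j\pm\frac12$. Its natural-parity member $n$ decays to $BK$ and $B^*K$. Its partner $u$ cannot decay to $BK$. We make three assumptions.

1. Each member is one bare state coupled to any number of free two-meson continua. This is the framework of Ref. [5].
2. The two members share their light-quark wave function, and the heavy-quark spin is a spectator at the decay vertex.
3. The bare states are produced in the ratio of their $2J+1$, as follows when fragmentation is independent of the heavy-quark spin [13].

Let $2\pi\rho_{Ji}(E)$ be the partial width of member $J$ into channel $i$ at energy $E$. Summing all loops gives

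$$G_J^{-1}(E)=E-M_J^0-\Sigma_J(E),\qquad \Sigma_J(E)=\sum_i\int\frac{\rho_{Ji}(E')\,dE'}{E-E'+i0}. \tag{1}$$

Thus $\operatorname{Im}G_J^{-1}=\pi\sum_i\rho_{Ji}$, and the mass $M_J$ is defined by $\operatorname{Re}G_J^{-1}(M_J)=0$. By the Lippmann–Schwinger equation, the overlap of the bare state with an outgoing state in channel $i$ is the vertex times $G_J$. The spectrum in that channel is therefore exactly $\rho_{Ji}|G_J|^2$ [14].

The kaon orbital angular momentum $\ell$ couples with the light spin of the $B^{(*)}$ to $j$. Hence $\ell=j\pm\frac12$, with the sign fixed by parity, and $J_n=\ell$. We take $\ell\ge1$.

In a $BK$ state the light spin is unpolarized. Averaged over the orbital projection, the state is spread evenly over $2(2\ell+1)$ light configurations, of which $2j+1$ have angular momentum $j$. The spin weight $a$ of $BK$ in member $n$, and the production ratio $y$, are thus

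$$a=\frac{2j+1}{2(2\ell+1)},\qquad y=\frac{2J_u+1}{2J_n+1}. \tag{2}$$

The $B^*K$ weights are $1-a$ for $n$ and 1 for $u$. The direct and displaced spectra, as functions of the true mass $E$, are

$$D(E)=a\rho_P|G_n|^2,\qquad S(E)=(1-a)\rho_V|G_n|^2+y\rho_V|G_u|^2. \tag{3}$$

The functions $\rho_P(E)$ and $\rho_V(E)$ contain the wave functions, the decay operator and the phase space for $BK$ and $B^*K$. They are arbitrary nonnegative functions, and we assume no relation between them. Isospin symmetry puts half of each spectrum in the charged channel.

**Table II.** Constants for the lowest doublets, with $b=1$ (see Section II C). $P$ is the meson parity.

| $j^P$ | $n$, $u$ | $\ell$ | $a$ | $y$ | $c$ | $H(c)$ |
|---|---|---|---|---|---|---|
| $1/2^-$ | $1^-,0^-$ | 1 | 1/3 | 1/3 | 2/9 | 1.49 |
| $3/2^+$ | $2^+,1^+$ | 2 | 2/5 | 3/5 | 9/25 | 2.12 |
| $3/2^-$ | $1^-,2^-$ | 1 | 2/3 | 5/3 | 5/9 | 2.97 |
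| $5/2^-$ | $3^-,2^-$ | 3 | 3/7 | 5/7 | 20/49 | 2.33 |
| $5/2^+$ | $2^+,3^+$ | 2 | 3/5 | 7/5 | 14/25 | 2.99 |

### B. Missing photon

We use $m_B=5279.41$, $m_*=5324.75$ and $m_K=493.68$ MeV [1]. In the $B^*$ rest frame the photon energy is $k=(m_*^2-m_B^2)/2m_*=45.15$ MeV.

Let $E_*$ and $p_*$ be the energy and momentum of the $B^*$ in the frame of the decaying state. In the $B^*$ frame, that state has energy $EE_*/m_*$ and momentum $Ep_*/m_*$. Subtracting the photon gives the observed $BK$ mass,

$$m^2=E^2-\frac{2kE}{m_*}\,(E_*-p_*\cos\theta), \tag{4}$$

where $\theta$ is the photon–kaon angle in the $B^*$ frame.

The endpoints $m_\pm(E)$, at $\cos\theta=\pm1$, obey $dm_\pm^2/dE^2=1-(k/m_*)(1\mp1/v)$. Here $v$ is the kaon velocity in the $B^*$ frame, and both derivatives are positive for $v>0.009$. Every $B^*K$ event with $E_1\le E\le E_2$ therefore appears in $[m_-(E_1),m_+(E_2)]$, whatever the polarization. For example, $E=6063.5$ MeV maps to $6018.0\pm4.4$ MeV.

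### C. Heights of the lines

Assume $\rho_V(M_u)>0$. Let $b=\rho_V/\sum_i\rho_{ui}$, evaluated at $M_u$, be the $B^*K$ branching fraction of the partner. Put $c=y(1-a)b^2$. Then, for all vertex functions and coupling strengths,

$$\boxed{\,S(M_u)\ge H(c)\,D(M_u),\qquad H(c)=2c+2\sqrt{c(1+c)}\,} \tag{5}$$

and, at every energy $E$,

$$S(M_u)\ge 4c\,\frac{\rho_V(E)}{\rho_V(M_u)}\,D(E). \tag{6}$$

To prove these, write $A=a\rho_P$ and $B=(1-a)\rho_V$. Since $|G_n^{-1}|\ge\operatorname{Im}G_n^{-1}\ge\pi(A+B)$,

$$D(E)\le\frac{A}{\pi^2(A+B)^2}\le\frac{1}{4\pi^2B(E)}. \tag{7}$$

At $M_u$, $G_u^{-1}$ is purely imaginary and equals $i\pi\rho_V/b$. The partner term in Eq. (3) is then exactly

$$y\rho_V|G_u|^2=\frac{c}{\pi^2B(M_u)}. \tag{8}$$

Equations (7) and (8) give Eq. (6).

If $D(M_u)=0$, Eq. (5) is trivial. Otherwise put $r=B/A$ at $M_u$. The first term of $S$ equals $rD$. The first bound in Eq. (7), combined with Eq. (8), gives

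$$\frac{S}{D}\ge r+c\,\frac{(1+r)^2}{r}=2c+(1+c)r+\frac cr\ge H(c).$$

This proves Eq. (5). Equality holds when $M_n=M_u$, $r=\sqrt{c/(1+c)}$ and no other channel is open. The constant is therefore optimal.

The mechanism is simple. A strong $B^*K$ vertex gives the state $n$ a large satellite of its own. A weak vertex makes the partner narrow, and hence tall.

For $b=1$, every doublet with $\ell\ge1$ has $c\ge2/9$. Indeed, for $j=\ell+\frac12$ one has $y>1$ and $1-a\ge\frac13$. For $j=\ell-\frac12$ with $\ell\ge2$, one has $y\ge\frac35$ and $1-a>\frac12$. The remaining case is the first row of Table II. Thus $H\ge1.48$ for every such doublet.

The proof also covers symmetry breaking. If the partner's $B^*K$ density is $\eta\rho_V$ and the production ratio is $y'$, then $c$ becomes $y'(1-a)b^2/\eta$. The bound $H$ exceeds one as long as $c>1/8$. For $j^P=5/2^-$, this allows a combined violation by a factor of $160/49\approx3.3$.

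### D. Yield in a mass window

The smearing in Eq. (4) would flatten a very narrow partner, so we also need a bound on event counts. Here we use the pole approximation, in which the lines are Lorentzians with a common residue factor.

Give member $n$ unit yield, width $\Gamma$ and $B^*K$ fraction $x$. Its direct yield is $Y=1-x$. The partner has yield $y$ and width

$$\Gamma_u=\frac{\kappa x}{1-a}\,\Gamma,\qquad \kappa=\frac{\rho_V(M_u)}{\rho_V(M_n)}. \tag{9}$$

Other open channels only rescale $y$ and $\kappa$ by the ratio of the two kaonic branching fractions.

Let $\delta=M_n-M_u$, and let $N$ be the $B^*K$ yield with true mass within $\Gamma/2$ of $M_u$. For $|\delta|\le\Gamma/2$ and any $x$,

$$\boxed{\,N\ge yY\quad\text{if}\quad\kappa\le\kappa_0=\frac\pi2(1-a)\Big(1+\frac{\varphi_0}{y}\Big)\,} \tag{10}$$

where $\varphi_0=\pi^{-1}\arctan2=0.352$.

To see this, put $t=2\delta/\Gamma$ and $z=\Gamma_u/\Gamma$. Integrating the two Lorentzians gives

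$$N=\frac x\pi\big[\arctan(1+t)+\arctan(1-t)\big]+\frac{2y}\pi\arctan\frac1z. \tag{11}$$

The bracket equals $\arctan(2/t^2)$, which is at least $\arctan2$. Also $\arctan(1/z)\ge\pi/2-z$. Therefore

$$N\ge y(1-x)+x\Big[\varphi_0+y-\frac{2y\kappa}{\pi(1-a)}\Big],$$

which proves Eq. (10). The constant $y$ is approached as $x\to0$, so it is optimal. For $j^P=1/2^-$, $3/2^+$ and $5/2^-$, the values of $\kappa_0$ are 2.15, 1.50 and 1.34.

A weaker bound holds for every doublet with $\ell\ge1$:

$$N\ge Y/3\qquad\text{for }\kappa\le1.3,\ |\delta|\le\Gamma/2. \tag{12}$$

Equation (10) gives this for $1/2^-$ and $3/2^+$. All other doublets have $y\ge5/7$ and $1-a\ge1/3$. On $0\le\vartheta<\pi/2$ we have $\sin\vartheta\le\vartheta$ and $\cos\vartheta\ge1-2\vartheta/\pi$. Taking $\vartheta=\arctan(1/z)$ yields $(2/\pi)\arctan(1/z)\ge(1+\pi z/2)^{-1}$. Since $\pi z/2\le6.2x$,

$$\frac NY\ge\frac{y}{(1+6.2x)(1-x)}\ge\frac57\cdot\frac{4\times6.2}{7.2^2}>\frac13.$$

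### E. Bare mass and mass shift

It remains to control $\delta$. Take a nonrelativistic Hamiltonian with reduced mass $\mu$ and an increasing, concave potential $V(r)$, no more singular than $1/r$. This includes the Cornell and screened potentials. For $L\ge1$, the heavy-spin force from one-gluon exchange at order $1/m_b$ is

$$\frac{4\alpha_s}{3m_bm_sr^3}\,\mathbf S_b\cdot\mathbf T,\qquad \mathbf T=\mathbf L+3(\mathbf S_s\cdot\hat{\mathbf r})\hat{\mathbf r}-\mathbf S_s.$$

We treat the spin forces to first order. As in atomic hyperfine structure, $\mathbf T\cdot\mathbf j=L(L+1)$. Within a doublet, $\mathbf T$ can therefore be replaced by $L(L+1)\,\mathbf j/[j(j+1)]$. The two eigenvalues of $\mathbf S_b\cdot\mathbf j$ differ by $j+\frac12$.

Multiplying the equation for the reduced radial function $u_L$ by $u_L'$ and integrating gives the standard relation $L(L+1)\langle r^{-3}\rangle=\mu\langle V'\rangle$ [15]. The member with larger $J$ is thus heavier by

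$$\delta^0_{Lj}=\frac{4\alpha_s}{3(m_b+m_s)}\,\frac{j+\frac12}{j(j+1)}\,\langle V'\rangle_L. \tag{13}$$

Now compare the positive $1P$ and $1D$ functions $u_1$ and $u_2$, with energies $E_1<E_2$. Their Wronskian $w=u_1u_2'-u_2u_1'$ vanishes at zero and at infinity, and

$$w'=u_1u_2\big[4/r^2-2\mu(E_2-E_1)\big].$$

This derivative is first positive and then negative, so $w\ge0$ and $u_2/u_1$ increases. Hence $u_2^2-u_1^2$ changes sign once, from negative to positive, at some $r_0$. Since both functions are normalized and $V'$ does not increase,

$$\langle V'\rangle_2-\langle V'\rangle_1=\int_0^\infty[V'(r)-V'(r_0)](u_2^2-u_1^2)\,dr\le0.$$

The angular factors in Eq. (13) are $12/35$ for $j=5/2$ and $8/15$ for $j=3/2$. It follows that

$$\boxed{\,0<\delta^0(1D_{5/2})\le\tfrac9{14}\,\delta^0(1P_{3/2})\,} \tag{14}$$

with equality for a linear potential.

Next we add the loops containing a ground-state heavy meson. The counting behind Eq. (2) applies to any light meson, with $\ell$ replaced by its total angular momentum $\lambda=j\pm\frac12$. For $j=5/2$, the pseudoscalar heavy meson has weight $3/7$ when $J=\lambda=3$, weight $3/5$ when $J=\lambda=2$, and weight zero otherwise.

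Let $\Pi^P$ and $\Pi^V$ be the loops with a pseudoscalar and a vector heavy meson, with these weights removed. Let $\epsilon_\lambda$ be the sum of $\operatorname{Re}(\Pi^V-\Pi^P)$ at $M_2$ over all channels with given $\lambda$. Subtracting the two mass equations gives

$$(1+s)\,\delta=\delta^0-\tfrac37\epsilon_3+\tfrac35\epsilon_2, \tag{15}$$

where $-s$ is the mean slope of $\operatorname{Re}\Sigma_3$ between $M_2$ and $M_3$. The large common shift cancels, as in the loop theorem of Barnes and Swanson [16]. Only the difference between the $B$ and $B^*$ loops, and between the $B_s$ and $B_s^*$ loops, remains.

## III. Results and discussions

### A. $P$-wave states

The $B_{s1}(5830)$ and $B_{s2}^*(5840)$ produce the expected two displaced lines and one direct line [2]. They also provide a check on the production ratio.

Assumption 3 predicts that the $B_{s1}$ yield is about 0.66 times the direct $B_{s2}^*$ yield, whereas LHCb measured $0.23\pm0.02$ [2]. A value of $b$ well below one is a natural explanation. The calculated strong width of the $B_{s1}$ is only 40 keV [5], and radiative widths in this doublet are of order 50 keV [7]. Such competition is negligible for states with strong widths of tens of MeV.

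Even so, suppose that the whole deficit were a production effect and applied equally to the $D$ waves. The $5/2^-$ doublet would still have $c=0.14$ and $H=1.1$.

For the splitting, the measured $B_{s2}^*-B_{s1}$ difference is 11.2 MeV, and the bare value in Ref. [5] is 15 MeV. With the larger input, Eq. (14) gives $\delta^0(1D_{5/2})\le9.7$ MeV. The bare value found in Ref. [5] is 9 MeV.

### B. $D$-wave states: the direct reading

The $1^3D_3$ mass shifts in Ref. [5] are $-19$ MeV from $BK$ and $-24$ MeV from $B^*K$. They correspond to $\Pi^P\approx-44$ MeV and $\Pi^V\approx-42$ MeV, so the kaon loop contributes only about $-1$ MeV to Eq. (15). Moreover, each of the seven spectra tabulated there has a $2^-$ level between 0 and 10 MeV below the $3^-$.

By Eq. (13), this nearby level is the $j=5/2$ partner, which decays in an $F$ wave. References [5,7] instead attach the smaller $2^-$ width to a level about 75 and 46 MeV above the $3^-$, respectively. That ordering is incompatible with Eq. (13). For the level at 6077 MeV in Ref. [5], Eq. (9) gives a $B^*K$ width of about $\frac74\times11\approx19$ MeV, rather than the listed 75 MeV.

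Now suppose that the narrow peak is the direct line of the $3^-$, with $\Gamma=26$ MeV and yield $Y\approx8900$. We allow $|\delta|\le13$ MeV. Across 13 MeV, even the undamped threshold law $p_*^7$ gives only $\kappa\approx1.25$, so we take $\kappa\le1.3$. The $\eta$ channels carry about 3% of the width [5] and are neglected.

Equation (5) then requires a satellite at least 2.33 times as tall as the direct spectrum at $M_2$, before smearing. Equation (10) requires

$$N\ge\tfrac57\,Y\approx6300\ \text{events} \tag{16}$$

in a window 35 MeV wide. For $\delta=0$, Eq. (4) places this window at $6001\le m\le6036$ MeV. An equally wide window centered on the narrow peak holds only $0.59Y$ of that peak. The satellite would therefore be the more prominent of the two.

The LHCb fit starts at 5923 MeV and contains no line in this region [4]. Its smooth background extends over 650 MeV. Approximating the two fitted peaks by Lorentzians, we find that their tails put $0.11Y$ in the window for $\delta=0$, and at most $0.20Y$ for $|\delta|\le13$ MeV. Equation (16) would add at least $0.71Y$ to these tails.

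For an efficiency that varies slowly over 45 MeV, **the assignment of the narrow peak to a $1^3D_3$ at 6064 MeV is thus incompatible with the published description of the spectrum.** LHCb quotes no limit on a third line, so we attach no confidence level to this statement.

A larger positive $\delta$ does not help. The partner line stays inside the fit range up to $\delta\approx90$ MeV. If $\rho_V$ increases with energy, Eq. (6) makes it at least $80/49$ times as tall as the direct peak, before smearing.

The partner could be hidden under the narrow peak itself if $\delta\approx-45$ MeV. For $s\ge0$ and $\epsilon_2\ge0$, Eq. (15) would then require $\epsilon_3>105$ MeV. This is most of the entire 135 MeV mass shift of Ref. [5], and it would have to come from moving thresholds by about 45 MeV. The $3^-$ would also retain its own satellite at 6018 MeV, for which Ref. [5] gives $11/12$ of the direct yield.

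Changing the spin of the state does not remove the difficulty. By Eq. (12), any doublet with $\ell\ge1$ and the same limits on $\delta$ and $\kappa$ requires at least $Y/3\approx3000$ additional events.

### C. $D$-wave states: the displaced reading

We retain the common view [5–7] that the small width of the peak signals an $F$-wave decay, and hence the $5/2^-$ doublet. The peak must then be the blend of its two displaced lines, at a true mass of $6108.8\pm1.3$ MeV.

Each line rises up to its center and falls beyond it, so any maximum of their sum lies between $M_2$ and $M_3$. We identify the fitted mass with that maximum. For $0\le\delta\le10$ MeV,

$$\boxed{\,6099\le M(2^-)\le6109\le M(3^-)\le6119\ \text{MeV}\,} \tag{17}$$

with a common experimental error of 1.3 MeV. If only $|\delta|\le13$ MeV is assumed, both masses lie between 6096 and 6122 MeV.

The upper peak was not an input to the position in Eq. (17), so it provides a test. The direct $3^-\to BK$ line must appear at $M(3^-)$, and the upper peak is observed at $6114\pm6$ MeV.

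The agreement in yield and width is weaker. The doublet alone gives

$$f_1=\frac{x+y}{1+y}=\frac{5+7x}{12},\qquad \Gamma_3=\frac{4\,\Gamma_2}{7\kappa x}. \tag{18}$$

The calculated value $x\approx0.48$ [5] gives $f_1\approx0.70$, and $\Gamma_3\approx25$–$30$ MeV if $\Gamma_2\approx22$ MeV. These differ from Table I by 1.2 to 1.5 standard deviations. LHCb also disfavored a single state decaying in both channels by more than $2\sigma$, because the two fitted widths differ [4]. The narrower $2^-$ line reduces this tension, but the upper peak may well contain a broad component too.

The $3/2^-$ doublet could supply that component. However, the $1^3D_1$ contributes only

$$\frac{x}{x+5/3}\le\frac38$$

of that doublet's displaced yield, where $x$ now refers to the $1^3D_1$. With the partial widths of Ref. [5], the share is 0.19. Its $2^-$ partner is nearly degenerate with it by Eq. (13). A displaced peak from this doublet at 6158 MeV would therefore be mainly $2^-$, contrary to the $1^3D_1$ assignment.

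Reconstructing the photon would test Eq. (17) directly. The narrow peak should move to 6109 MeV in $B^{*+}K^-$ and disappear from true $B^+K^-$ decays.

The $B^*$ polarization would further distinguish the doublet from a lone $2^-$ state. Parity forbids helicity zero in the $3^-$ decay. For the $2^-$, the squared coefficients $\langle3\,0;1\,h|2\,h\rangle^2$ are $3/7$ for $h=0$ and $1/7$ for $h=\pm1$, so its longitudinal fraction is $3/5$. Interference between the two spins vanishes on integrating over the kaon direction. The longitudinal fraction of the blend is therefore

$$f_L=\frac35\,\frac{y}{x+y}=\frac{3}{5+7x}\approx0.36, \tag{19}$$

compared with 0.60 for a lone $F$-wave $2^-$ state.

## IV. Summary

We have shown that the direct $BK$ line of a heavy-quark spin doublet cannot appear alone. The height bounds, Eqs. (5) and (6), are exact in the coupled channel framework for arbitrary vertex functions. The yield bound, Eq. (10), holds in the pole approximation and includes the photon smearing through Eq. (4). The splitting bound, Eq. (14), holds for every concave potential at first order in the spin forces. The constants in Eqs. (5), (10) and (14) are optimal.

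A $B_s(1^3D_3)$ at 6064 MeV would require at least about 6300 events near 6018 MeV, which the LHCb fit does not contain. If the narrow peak belongs to the $j=5/2$ doublet, it is the $B^*K$ line. For a splitting of 0–10 MeV, the $2^-$ and $3^-$ masses are then 6099–6109 MeV and 6109–6119 MeV. The direct $3^-$ line falls on the $B_{sJ}(6114)$.

These conclusions rest on the three assumptions of Section II A and on a small physical doublet splitting. We have bounded the bare part of that splitting but only estimated its loop part. The results do not cover $S$-wave decays, purely molecular states or strong mixing between doublets. A statistical significance for the exclusion requires a fit of the three-line pattern to the LHCb data.
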